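# A variational formula for $\|\Delta^{1/2}f\|_p$ and the exact range of the reverse Riesz inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $1<p<2$ we characterize $\|\Delta^{1/2}f\|_p$ on every complete Riemannian manifold in terms of the measure and the Dirichlet energy alone. It follows that the reverse Riesz inequality is a bi-Lipschitz invariant. Under Poincaré inequalities on remote balls, we replace the sufficient conditions of Devyver and Russ by necessary and sufficient ones. For manifolds with regular ends, not necessarily doubling, the criterion involves only the volume growth of the ends. The Devyver–Russ theorem extends to the reverse doubling exponent $\nu=2$, with either its heat kernel or its connectedness hypothesis deleted, and it fails for every $\nu\in(1,2)$.

## 1. Introduction

Let $M$ be a complete, connected, noncompact Riemannian manifold with measure $\mu$ and Laplacian $\Delta\ge0$. Functions are real-valued. Fix $o\in M$ and put $r(x)=d(o,x)$ and $V(x,s)=\mu(B(x,s))$. The mean of $u$ on $B$ is written $\langle u\rangle_B$. We study
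$$\|\Delta^{1/2}f\|_p\lesssim\|\nabla f\|_p,\qquad f\in C_c^\infty(M).\tag{RR$_p$}$$
We use the following conditions from [DR].

- (D): $V(x,2s)\lesssim V(x,s)$.
- (RD$_\nu$): $V(x,R)\gtrsim (R/s)^\nu V(x,s)$ for $R\ge s>0$.
- (UE): the heat kernel satisfies $p_t(x,y)\lesssim V(x,\sqrt t)^{-1}e^{-d(x,y)^2/ct}$.
- (P$^E_q$): $\|u-\langle u\rangle_B\|_{L^q(B)}\lesssim s\|\nabla u\|_{L^q(B)}$ for $B=B(x,s)$ with $s\le r(x)/2$, and for balls of bounded radius centred at $o$.
- (RCE): for some $\theta\in(0,1)$, each $x$ with $r(x)\ge1$ is joined to the origin of a geodesic ray lying outside $B(o,r(x))$ by a path of length at most $r(x)/\theta$ in $B(o,r(x)/\theta)\setminus B(o,\theta r(x))$.

### Previous results

Chen, Jiang, Li and Li [CJLL], building on Ouyang, Spector and Stockdale [OSS], proved that the Riesz transform is bounded on $L^p$, $1<p\le2$, on every complete manifold. By duality, (RR$_p$) always holds for $2\le p<\infty$. For $1<p<2$ it can fail, and the main known sufficient conditions are the following.

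- Auscher and Coulhon [AC] prove it for $p>q$ under (D) and the $L^q$ Poincaré inequality on all balls.
- Devyver and Russ [DR, Theorem 1.4] obtain it for $p\in[q,2)$ under (D), (UE), (RCE), (P$_q^E$) and (RD$_\nu$) with $\nu>2$. In their Remark 1.6 they ask whether (RCE) is needed, and conjecture that the theorem holds for $1<\nu\le2$.
- He treats connected sums of products $\mathbb R^{n_i}\times Y_i$ [H1], and gluing under Ricci and Sobolev assumptions [H3]. Under quadratic Ricci decay, bounded geometry, volume comparison, (RCE) and (RD$_\nu$), he obtains $p\in(1,\nu)\cup[2,\infty)$ [H2, Theorem 1.3].
- He [H4, Theorem A(i)] proves $\|\Delta^{1/2}f\|_p\lesssim\|\nabla f\|_p+\|f/\rho\|_p$ on every complete manifold, where $\rho$ is a Lipschitz scale with $\mathrm{Ric}\ge-C\rho^{-2}$. This gives (RR$_p$) whenever the corresponding Hardy inequality holds.

### New results

Write $\mathcal E(g)=\|\nabla g\|_2^2$. For $f\in W^{1,2}(M)$ define
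$$K(\lambda,f)=\inf_{g\in W^{1,2}(M)}\big\{\mathcal E(g)+\lambda^2\mu(\{g\ne f\})\big\},\qquad \mathcal K_p(f)=\int_0^\infty K(\lambda,f)\,\lambda^{p-3}\,d\lambda .$$

**Theorem 1.** *For $1<p<2$ and $f\in W^{1,2}(M)$,*
$$\|\Delta^{1/2}f\|_p^p\simeq\mathcal K_p(f),$$
*with constants depending only on $p$. Thus (RR$_p$) holds if and only if $\mathcal K_p(f)\lesssim\|\nabla f\|_p^p$ on $C_c^\infty(M)$.*

The proof applies unchanged to any symmetric Dirichlet form on a $\sigma$-finite measure space. The bound $\mathcal K_p(f)\lesssim\|\Delta^{1/2}f\|_p^p$ is a variant of the obstacle method of [OSS, CJLL]. The converse is the new direction.

Let $1\le q<2$ and let $\rho:M\to(0,\infty)$ be 1-Lipschitz. We say that **(L$_q$) holds at scale $\rho$** if, for all balls $B=B(x,s)$ with $s\le\rho(x)$ and all smooth $u$,
$$\mu(2B)\le C\mu(B),\qquad \langle|u-\langle u\rangle_B|\rangle_B\le Cs\,\langle|\nabla u|^q\rangle_B^{1/q}.$$
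**From now on $1<p<2$, and $p\ge q$ whenever $q$ appears.**

**Corollary 2.**

*(a) (RR$_p$) is invariant under bi-Lipschitz changes of the Riemannian metric.*

*(b) If $f\in\mathrm{Lip}_c(M)$, $G\ge0$, and $|f(x)-f(y)|\le d(x,y)(G(x)+G(y))$ for all $x,y$, then $\|\Delta^{1/2}f\|_p\le C_p\|G\|_p$.*

*(c) Under (L$_q$), $\|\Delta^{1/2}f\|_p\lesssim\|\nabla f\|_p+\|f/\rho\|_p$ for $f\in \mathrm{Lip}_c(M)$.*

By the Bishop–Gromov and Buser inequalities [Bu], $\mathrm{Ric}\ge-C\rho^{-2}$ implies (L$_1$) at a scale comparable to $\rho$. So (c) extends [H4, Theorem A(i)] to scales that carry no curvature information.

To sharpen the theorem of [DR], we introduce an escape condition.

- (Esc): for some $\theta\in(0,1)$, every $x$ with $r(x)$ large lies in an unbounded component of $M\setminus\overline B(o,\theta r(x))$.

**Theorem 3.** *Assume (D), (P$^E_q$), and (RD$_\nu$) for $x=o$ and $R\ge s\ge1$. If $p<\nu$, the following are equivalent:*

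1. *(RR$_p$);*
2. *the Hardy inequality $\|f/(1+r)\|_p\lesssim\|\nabla f\|_p$ on $C_c^\infty(M)$;*
3. *(Esc).*

*Moreover (RCE) implies (Esc), and so does (UE) if $\nu\ge2$.*

Thus [DR, Theorem 1.4] holds for all $\nu\ge2$, with either (UE) or (RCE) deleted. Theorem 4.1 below gives a necessary and sufficient condition under (D) and (P$_q^E$) alone, with no restriction $p<\nu$. On manifolds with ends it becomes explicit, and (D) can be dropped.

Say that $M$ has **regular ends** if (L$_q$) holds at scale $\rho=\delta(1+r)$ for some $\delta\in(0,1]$, and the complement of some compact set is a disjoint union of unbounded connected open sets $E_1,\dots,E_N$ with the following properties. Put $V_i(R)=\mu(E_i\cap B(o,R))$. For large $R$ and all $x,y\in E_i$ with $r(x)=r(y)=R$:

- (i) $V(x,\rho(x))\simeq V_i(R)$;
- (ii) $x$ and $y$ are joined by a curve of length at most $CR$ avoiding $B(o,R/C)$.

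Fix a large $R_0$. For $k\ge0$ set
$$V_{i,k}=V_i(2^kR_0),\qquad \sigma_{i,k}=\Big(\frac{2^{kp}}{V_{i,k}}\Big)^{\frac1{p-1}},\qquad h_i(m)=1+\sum_{k:\,V_{i,k}\le m}\frac{4^k}{V_{i,k}},$$
$$W_{i,k}=V_{i,k}^{1-p/2}\max_{j\ne i}\big(h_i(V_{i,k})+h_j(V_{i,k})\big)^{-p/2},$$
with $W_{1,k}=0$ if $N=1$.

**Theorem 4.** *If $M$ has regular ends, then (RR$_p$) holds if and only if, for every $i$,*
$$\sup_{1\le k_1\le k_2}\ \Big(\sum_{k=k_1}^{k_2}W_{i,k}\Big)\min\Big\{\sum_{k<k_1}\sigma_{i,k},\ \sum_{k\ge k_2}\sigma_{i,k}\Big\}^{p-1}<\infty.\tag{1.1}$$
*In particular, if $V_i(R)\simeq R^{n_i}$ with $0<n_1\le\dots\le n_N$, then (RR$_p$) holds if and only if $p\notin\{n_1,\dots,n_{N-1}\}$.*

**Theorem 5.** *For every $\nu\in(1,2)$ there is a complete 3-manifold with $\mathrm{Ric}\ge-C(1+r)^{-2}$, satisfying (D), (UE), (RCE), (RD$_\nu$) and (P$^E_q$) for all $q\ge1$, on which the exponents in $(1,\infty)$ satisfying the reverse Riesz inequality are exactly*
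$$(1,\nu)\cup[2,\infty).$$

So the conjecture in [DR] is true for $\nu=2$ and false for every $\nu\in(1,2)$. The example also shows that [DR, Corollary 1.8], read with an arbitrary constant in the curvature bound as in [C], must be restricted to $p\notin[\nu,2)$. That is the range its proof covers.

## 2. Proof of Theorem 1

Put $A=\Delta^{1/2}$ and $\mathcal F=\operatorname{Dom}A=W^{1,2}(M)$, so that $\mathcal E(u,v)=(Au,Av)_{L^2}$. By subordination, $Q_t=e^{-tA}$ is symmetric and sub-Markovian. In particular it contracts $L^1$.

The first lemma takes the place of off-diagonal heat kernel estimates.

**Lemma 2.1.** *If $u\in\mathcal F$ and $\Omega=\{u\ne0\}$ has finite measure, then*
$$\|Au\|_1\le2\mu(\Omega)^{1/2}\mathcal E(u)^{1/2}.$$

*Proof.* We have $u\in L^1$ and $\|Q_tu\|_1\le\|u\|_1$. Hence
$$\int_{\Omega^c}|u-Q_tu|=\int_{\Omega^c}|Q_tu|\le\int_\Omega|u|-\int_\Omega|Q_tu|\le\int_\Omega|u-Q_tu|.$$
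It follows that
$$\|u-Q_tu\|_1\le2\mu(\Omega)^{1/2}\|u-Q_tu\|_2\le 2t\,\mu(\Omega)^{1/2}\|Au\|_2.$$
Since $t^{-1}(u-Q_tu)\to Au$ in $L^2$, Fatou's lemma concludes. ∎

**The upper bound.** Suppose $\mathcal K_p(f)<\infty$ and let $\eta>0$. As $K(\cdot,f)$ is nondecreasing, we can choose $g_j\in\mathcal F$, $j\in\mathbb Z$, such that the numbers $\kappa_j=\mathcal E(g_j)+4^j\mu(\{g_j\ne f\})$ satisfy
$$S:=\sum_j2^{j(p-2)}\kappa_j\le4\mathcal K_p(f)+\eta.$$
The function $g_{j+1}-g_j$ has energy at most $2(\kappa_j+\kappa_{j+1})$. It vanishes outside a set of measure at most $4^{-j}(\kappa_j+\kappa_{j+1})$. By Lemma 2.1,
$$\|A(g_{j+1}-g_j)\|_1\le3\cdot2^{-j}(\kappa_j+\kappa_{j+1}).$$
The same lemma gives
$$\|A(f-g_j)\|_1\le2^{1-j}\kappa_j^{1/2}\big(\mathcal E(f)^{1/2}+\kappa_j^{1/2}\big).$$
This tends to $0$ as $j\to+\infty$, because $\kappa_j\le S2^{j(2-p)}$. Telescoping, we get
$$\|A(f-g_j)\|_1\le9\sum_{i\ge j}2^{-i}\kappa_i.$$
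Also $\|Ag_j\|_2^2\le\kappa_j$. Chebyshev's inequality now yields
$$\mu(\{|Af|>2^{j+1}\})\le10\cdot2^{-j}\sum_{i\ge j}2^{-i}\kappa_i.$$
Multiply by $2^{jp}$ and sum over $j$. Since $p>1$, we obtain $\|Af\|_p^p\le C_pS$. Let $\eta\to0$.

**The lower bound.** We use a two-sided version of the penalized obstacle problem of [CJLL]; see also [BS]. Put
$$\Phi_\lambda(t)=\sup_{|s|\le\lambda}(2st-s^2)\le\min(t^2,2\lambda|t|).$$

**Lemma 2.2.** *For $f\in\mathcal F$, $K(\lambda,f)\le2\int\Phi_\lambda(Af)\,d\mu$.*

*Proof.* Fix $\varepsilon,\delta>0$. Set
$$F=(A+\varepsilon)f,\qquad X=\int\Phi_\lambda(F)\,d\mu,\qquad \varphi(s)=\max(-\lambda,\min(s/\delta,\lambda)).$$
The function $s/\delta-\varphi(s)$ is $\delta^{-1}$-Lipschitz, so
$$u\mapsto(A+\varepsilon+\delta^{-1})^{-1}\big(F+\delta^{-1}u-\varphi(u)\big)$$
is a strict contraction of $L^2$. Its fixed point $u$ lies in $\mathcal F$ and satisfies
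$$(A+\varepsilon)u+m=F,\qquad m:=\varphi(u).$$

Let $\Theta$ be the primitive of $\varphi$ vanishing at $0$. Convexity, Jensen's inequality and $L^1$-contractivity give
$$(u-Q_tu,m)\ge\int\Theta(u)-\int\Theta(Q_tu)\ge0.$$
So $(Au,m)\ge0$, and therefore $\|m\|_2^2\le(F,m)$. As $|m|\le\lambda$,
$$\|m\|_2^2\le2(F,m)-\|m\|_2^2\le X.$$
Since $(A+\varepsilon)(f-u)=m$, we also have $\mathcal E(f-u)\le X$.

Let $w=\delta m$, the truncation of $u$ at $\pm\delta\lambda$. It is also the truncation of $w+t(u-w)$ for every $t>0$, so $\mathcal E(w)\le\mathcal E(w+t(u-w))$. Taking $t=1$ gives $\mathcal E(w)\le\mathcal E(u)$, and letting $t\to0$ gives $\mathcal E(w)\le\mathcal E(u,w)$.

Take $g=f-u+w$. Then $\{g\ne f\}\subset\{|m|=\lambda\}$, so $\lambda^2\mu(\{g\ne f\})\le X$. Moreover
$$\mathcal E(g)=\mathcal E(f-u)+2\mathcal E(f,w)-2\mathcal E(u,w)+\mathcal E(w)\le X+2\mathcal E(f,w).$$
As $\delta\to0$, we have $w\to0$ in $L^2$, while $\|Aw\|_2\le\|Af\|_2+X^{1/2}$. Hence $Aw\to0$ weakly and $\mathcal E(f,w)\to0$. This proves $K(\lambda,f)\le2X$. Let $\varepsilon\to0$ by dominated convergence. ∎

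Since $\int_0^\infty\min(t^2,2\lambda|t|)\lambda^{p-3}d\lambda=C_p|t|^p$, Theorem 1 follows. ∎

We have $\nabla g=\nabla f$ almost everywhere on $\{g=f\}$, so $\mu(\{|\nabla f|>\lambda\})\le\lambda^{-2}K(\lambda,f)$. This recovers the inequality of [CJLL]:
$$\|\nabla f\|_p^p\le p\,\mathcal K_p(f)\lesssim\|Af\|_p^p.\tag{2.1}$$

## 3. Proof of Corollary 2

(a) A bi-Lipschitz change of metric alters $K(\lambda,f)$ and $\|\nabla f\|_p$ by bounded factors. Apply Theorem 1.

(b) Here $G$ is a gradient in the sense of Hajłasz [Ha], and we use Lipschitz truncation. Assume $G\in L^p$. On $Z=\{G\le\lambda\}$ the function $f$ is $2\lambda$-Lipschitz. By McShane's theorem, $f|_Z$ has a bounded $2\lambda$-Lipschitz extension $g$ to $M$.

We have $\nabla g=\nabla f$ almost everywhere on $Z$, and $\mu(Z^c)<\infty$. So $g\in\mathcal F$. Letting $\lambda$ run over the positive rationals also shows that $|\nabla f|\le2G$ almost everywhere. Hence
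$$K(\lambda,f)\le4\int_ZG^2+5\lambda^2\mu(Z^c)\le5\int\min(G,\lambda)^2.$$
Integrating gives $\mathcal K_p(f)\le C_p\|G\|_p^p$.

For (c) we need a standard pointwise estimate.

**Lemma 3.1.** *Under (L$_q$) there is $\varepsilon_0\in(0,1)$ such that each $f\in\mathrm{Lip}_c(M)$ admits $G\ge0$ with $\|G\|_p\lesssim\|\nabla f\|_p$ and*
$$|f(x)-f(y)|\le d(x,y)(G(x)+G(y))\qquad\text{whenever }d(x,y)\le\varepsilon_0\rho(x).$$

*Proof.* We use the local Keith–Zhong theorem [BB, Theorem 5.3]. Let $q>1$, and suppose that doubling and the $(1,q)$-Poincaré inequality hold for all balls inside a relatively compact ball $B_0$. Then there are $s\in[1,q)$, $\tau\ge1$ and $C$, depending only on $q$ and the constants in these hypotheses, such that
$$\langle|f-\langle f\rangle_B|\rangle_B\le C\operatorname{rad}(B)\langle|\nabla f|^s\rangle_{\tau B}^{1/s}\qquad\text{if }\tau B\subset B_0.\tag{3.1}$$
This applies uniformly to $B_0=B(x,\rho(x)/4)$. If $q=1$, then (3.1) holds with $s=\tau=1$. In both cases $s<p$.

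The operator $\mathcal Mu(x)=\sup_{t\le\rho(x)/10}\langle|u|\rangle_{B(x,t)}$ is of weak type $(1,1)$, by Vitali's lemma and local doubling. So it is bounded on $L^{p/s}$. Put $G=C'(\mathcal M|\nabla f|^s)^{1/s}$ and $d=d(x,y)$. For $\varepsilon_0$ small, summing (3.1) over the balls $B(x,2^{1-j}d)$ and $B(y,2^{-j}d)$, $j\ge0$, gives the pointwise bound. ∎

If $d(x,y)>\varepsilon_0\max(\rho(x),\rho(y))$, then
$$|f(x)-f(y)|\le\varepsilon_0^{-1}d(x,y)\Big(\frac{|f(x)|}{\rho(x)}+\frac{|f(y)|}{\rho(y)}\Big).$$
So (b) applies with $G+\varepsilon_0^{-1}|f|/\rho$. This proves (c). ∎

## 4. An exact formula in terms of conductances

In this section we assume (L$_q$) and
$$\mu(\{x:V(x,\rho(x))\le m\})\le Cm\qquad\text{for all }m>0.\tag{V}$$

Both follow from (D) and (P$^E_q$), with $\rho=\delta(1+r)$ and $\delta$ small. Indeed, each ball in (L$_q$) then either has $s\le r(x)/2$, or is a small, nearly Euclidean ball near $o$. Also $V(x,\rho(x))\simeq V(o,1+r(x))$, which gives (V).

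### Discretization

Let $\varepsilon=\varepsilon_0/1000$. Choose a maximal family of balls $U_\alpha=B(x_\alpha,\rho_\alpha)$, $\alpha\in\Gamma$, with $\rho_\alpha=\varepsilon\rho(x_\alpha)$ and the $2U_\alpha$ disjoint. The balls $5U_\alpha$ cover $M$. Put $v_\alpha=\mu(U_\alpha)$, and write $\alpha\sim\beta$ if $6U_\alpha\cap6U_\beta\ne\emptyset$.

The graph $\Gamma$ is connected. Local doubling and the Lipschitz bound on $\rho$ show that it has bounded degree, that neighbours have comparable radii and volumes, and that the balls $20U_\alpha$ have bounded overlap. If $\beta\sim\alpha$, then $6U_\beta\subset20U_\alpha$.

Take $C/\rho_\alpha$-Lipschitz cutoffs $\eta_\alpha$, equal to $1$ on $U_\alpha$ and supported in $2U_\alpha$, and $\psi_\alpha$, equal to $1$ on $5U_\alpha$ and supported in $6U_\alpha$. Then
$$\chi_\alpha=\eta_\alpha+\Big(1-\sum_\beta\eta_\beta\Big)\frac{\psi_\alpha}{\sum_\beta\psi_\beta}$$
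is a partition of unity with $\chi_\alpha=1$ on $U_\alpha$ and $|\nabla\chi_\alpha|\lesssim1/\rho_\alpha$.

For a function $f$ on $M$ put $\bar f_\alpha=\langle f\rangle_{U_\alpha}$. For $a:\Gamma\to\mathbb R$ put
$$Ta=\sum_\alpha a_\alpha\chi_\alpha,\qquad |da|_\alpha=\max_{\beta\sim\alpha}\frac{|a_\alpha-a_\beta|}{\rho_\alpha},\qquad D_s(a)=\sum_\alpha v_\alpha|da|_\alpha^s .$$
Then $\overline{Ta}=a$. For $s\in\{p,2\}$,
$$\|\nabla Ta\|_s^s\lesssim D_s(a),\qquad D_s(\bar f)\lesssim\|\nabla f\|_s^s.\tag{4.1}$$
The first bound holds because $|\nabla Ta|\lesssim|da|_\alpha$ on $5U_\alpha$. The second is the Poincaré inequality on the balls $20U_\alpha$.

For $f\in\mathrm{Lip}_c(M)$, Lemma 3.1 gives $|f-\bar f_\alpha|\le7\rho_\alpha(G+\langle G\rangle_{U_\alpha})$ on $6U_\alpha$. Therefore
$$\|(f-T\bar f)/\rho\|_p\lesssim\|\nabla f\|_p.\tag{4.2}$$

For $\alpha\ne\beta$ define the effective conductance
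$$c_{\alpha\beta}=\inf\{D_2(a):\ a_\alpha=1,\ a_\beta=0\},$$
with no condition on $a$ at infinity. Scaling, testing with $\mathbf 1_{\{\alpha\}}$, and Cauchy–Schwarz give respectively
$$c_{\alpha\beta}|a_\alpha-a_\beta|^2\le D_2(a),\qquad c_{\alpha\beta}=c_{\beta\alpha}\lesssim\frac{v_\alpha}{\rho_\alpha^2},\qquad \frac1{c_{\alpha\beta}}\le\sum_{\gamma\in\Pi}\frac{\rho_\gamma^2}{v_\gamma},\tag{4.3}$$
where $\Pi$ is any simple path from $\alpha$ to $\beta$.

Fix $\Lambda\ge2$ such that $v_\alpha\le\Lambda v_\beta$ whenever $\alpha\sim\beta$. The *level* of $\alpha$ is $\ell(\alpha)=\lfloor\log_\Lambda v_\alpha\rfloor$, and we put $I_n=\{\ell=n\}$. Levels of neighbours differ by at most $1$. By (V),
$$\sum_{\ell(\alpha)\le n}v_\alpha\lesssim\Lambda^n,\qquad\text{hence}\qquad \#I_n\lesssim1.\tag{4.4}$$

Finally, define
$$J(a)=\sum_{n\in\mathbb Z}\Lambda^{n(1-p/2)}\sum_{\alpha\ne\beta\in I_n}c_{\alpha\beta}^{p/2}|a_\alpha-a_\beta|^p.$$
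Then $J^{1/p}$ is a seminorm on finitely supported functions. By (4.3) and (4.4),
$$J(a)\lesssim\sum_\alpha v_\alpha\rho_\alpha^{-p}|a_\alpha|^p.\tag{4.5}$$

**Theorem 4.1.** *Under (L$_q$) and (V), for all $f\in\mathrm{Lip}_c(M)$,*
$$\|\Delta^{1/2}f\|_p^p\simeq\|\nabla f\|_p^p+J(\bar f).$$
*Consequently (RR$_p$) holds if and only if*
$$J(a)\lesssim D_p(a)\quad\text{for all finitely supported }a.\tag{4.6}$$

*Proof.* Let $a=\bar f$ and $t_n=\sum_{\alpha\ne\beta\in I_n}c_{\alpha\beta}|a_\alpha-a_\beta|^2$. By (4.4),
$$J(a)\simeq\sum_n\Lambda^{n(1-p/2)}t_n^{p/2}.$$

*Upper bound.* Corollary 2(c), (4.1) and (4.2) give $\|A(f-Ta)\|_p\lesssim\|\nabla f\|_p$. By Theorem 1, it remains to prove $\mathcal K_p(Ta)\lesssim J(a)+D_p(a)$.

Fix $n$. For $\alpha\ne\beta$ in $I_n$, choose a bounded function $w^{\alpha\beta}$ on $\Gamma$ that agrees with $a$ at $\alpha$ and $\beta$ and satisfies
$$D_2(w^{\alpha\beta})\le2c_{\alpha\beta}|a_\alpha-a_\beta|^2.$$
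Put $w^{\alpha\alpha}\equiv a_\alpha$ and
$$w=\max_{\alpha\in I_n}\min_{\beta\in I_n}w^{\alpha\beta},$$
with $w=0$ if $I_n$ is empty. At $\gamma\in I_n$, the choice $\beta=\gamma$ shows $w_\gamma\le a_\gamma$, and the choice $\alpha=\gamma$ shows $w_\gamma\ge a_\gamma$. So $w=a$ on $I_n$. Since $|dw|\le\max_{\alpha,\beta}|dw^{\alpha\beta}|$, we also have $D_2(w)\le2t_n$.

Let $b$ equal $w$ on $\{\ell\le n\}$ and $a$ on $\{\ell\ge n\}$. No edge skips level $n$, so
$$D_2(b)\lesssim e_n:=t_n+\sum_{\ell(\alpha)\ge n}v_\alpha|da|_\alpha^2.$$
The function $Tb$ is bounded and has finite energy. By (4.4), it differs from $Ta$ on a set of measure $\lesssim\Lambda^n$. Hence $Tb\in\mathcal F$, and
$$K(\lambda,Ta)\lesssim\inf_n\,(e_n+\lambda^2\Lambda^n).$$

Put $\lambda_n=(e_n/\Lambda^n)^{1/2}$, which vanishes for large $n$. If no $\lambda_n$ exceeds $\lambda$, the infimum is $0$, as one sees by letting $n\to-\infty$. Otherwise, evaluate at the index following the largest $n$ with $\lambda_n>\lambda$. In both cases
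$$K(\lambda,Ta)\lesssim\lambda^2\sum_n\Lambda^n\mathbf 1_{\{\lambda<\lambda_n\}}.$$
Integrating, and using the subadditivity of $t^{p/2}$, we get
$$\mathcal K_p(Ta)\lesssim\sum_n\Lambda^{n(1-p/2)}e_n^{p/2}\lesssim J(a)+\sum_\alpha v_\alpha^{p/2}|da|_\alpha^p\sum_{n\le\ell(\alpha)}\Lambda^{n(1-p/2)}\lesssim J(a)+D_p(a).$$

*Lower bound.* Put $y_\alpha=\langle|\nabla f|^p\rangle_{U_\alpha}^{1/p}$. Suppose that $g\in\mathcal F$ and $\mu(\{g\ne f\})\le\Lambda^n/2$. For $\alpha\in I_n$, the functions $f$ and $g$ agree on at least half of $U_\alpha$. Averaging over that set and using the Poincaré inequality,
$$|\bar f_\alpha-\bar g_\alpha|\le2\langle|f-\bar f_\alpha|\rangle_{U_\alpha}+2\langle|g-\bar g_\alpha|\rangle_{U_\alpha}\lesssim\rho_\alpha\big(y_\alpha+(\mathcal E(g)/v_\alpha)^{1/2}\big).$$
Together with (4.1), (4.3) and (4.4), this gives
$$t_n\le C_0\Big(\mathcal E(g)+\Lambda^n\sum_{\alpha\in I_n}y_\alpha^2\Big).$$
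Define $\tau_n\ge0$ by
$$\tau_n^2=\Big(\frac{t_n}{C_0\Lambda^n}-\sum_{\alpha\in I_n}y_\alpha^2\Big)_+.$$
We have shown that every $g\in\mathcal F$ satisfies $\mu(\{g\ne f\})>\Lambda^n/2$ or $\mathcal E(g)\ge\Lambda^n\tau_n^2$. So $K(\lambda,f)\ge\lambda^2\Lambda^n/2$ whenever $\lambda\le\tau_n$. As $\Lambda\ge2$,
$$K(\lambda,f)\ge\frac{\lambda^2}4\sum_n\Lambda^n\mathbf 1_{\{\lambda\le\tau_n\}}.$$
Therefore
$$J(a)\lesssim\sum_n\Lambda^n\tau_n^p+\sum_\alpha v_\alpha y_\alpha^p\lesssim\mathcal K_p(f)+\|\nabla f\|_p^p.$$
With (2.1), this proves the norm equivalence.

Finally, (RR$_p$) extends to $\mathrm{Lip}_c(M)$: approximate in $W^{1,2}$ by smooth functions supported in a fixed compact set, and use Fatou's lemma. Taking $f=Ta$ then gives (4.6). The converse follows from (4.1). ∎

## 5. Proof of Theorem 3

Clearly (RCE) implies (Esc). Corollary 2(c) gives $2\Rightarrow1$. Replacing $\nu$ by $\min(\nu,2)$, we may assume $p<\nu\le2$.

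Use Section 4 with $\rho=\delta(1+r)$. Here $v_\alpha\simeq V(o,1+r(x_\alpha))$, so the nonempty levels are those with $n\ge n_0$, for some $n_0$. By (RD$_\nu$) and (D), the radii $\rho_\alpha$, $\alpha\in I_n$, are all comparable to a number $R_n$. Moreover, for some $c>0$,
$$\Lambda^{c(l-n)}\lesssim R_l/R_n\lesssim\Lambda^{(l-n)/\nu},\qquad l\ge n\ge n_0.\tag{5.1}$$

Curves in $M$ and paths in $\Gamma$ can be converted into each other, changing $1+r$ only by bounded factors. By (5.1), (Esc) is therefore equivalent to:

- (Esc′): there is $L$ such that every $\alpha$ lies in an infinite component of the subgraph $\{\ell\ge\ell(\alpha)-L\}$.

**$3\Rightarrow2$.** Let $a=\bar f$ and $u_l=(\sum_{\beta\in I_l}v_\beta|da|_\beta^p)^{1/p}$. From $\alpha\in I_n$, follow an infinite simple path in $\{\ell\ge n-L\}$. Since $a$ eventually vanishes along it,
$$|a_\alpha|\le\sum_{\ell(\beta)\ge n-L}\rho_\beta|da|_\beta.$$
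By (4.4) and (5.1),
$$v_\alpha^{1/p}\frac{|a_\alpha|}{\rho_\alpha}\lesssim\sum_{l\ge n-L}\Lambda^{(l-n)(1/\nu-1/p)}u_l.$$
Since $p<\nu$, Young's inequality gives $\sum_\alpha v_\alpha\rho_\alpha^{-p}|a_\alpha|^p\lesssim D_p(a)$. So $\|Ta/\rho\|_p\lesssim\|\nabla f\|_p$, and (4.2) yields the Hardy inequality.

**Pockets.** For $j\ge n_0$, let $P_j$ be the set of vertices that lie in a finite component of $\{\ell>j\}$ and in an infinite component of $\{\ell\ge j\}$. Each component of $\{\ell>j\}$ is adjacent to the finite set $I_j$, so $P_j$ is finite. Every neighbour of $P_j$ outside $P_j$ has level $j$.

When $P_j\neq\emptyset$, let $n$ be its highest level and put $k=n-j$. A uniform bound on $k$ implies (Esc′). Indeed, given $\alpha$, take the largest $j\le\ell(\alpha)$ such that $\alpha$ lies in an infinite component of $\{\ell\ge j\}$. Then either $j=\ell(\alpha)$ or $\alpha\in P_j$.

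**$1\Rightarrow3$.** Choose $\alpha\in P_j\cap I_n$ and a shortest path in $\{\ell\ge j\}$ from $\alpha$ to $I_{n+1}$. Its last vertex is neither in $P_j$ nor adjacent to $P_j$. So its penultimate vertex $\beta\in I_n$ is not in $P_j$. The part from $\alpha$ to $\beta$ has levels in $[j,n]$. By (4.3), (4.4) and (5.1),
$$\frac1{c_{\alpha\beta}}\lesssim\sum_{l=j}^nR_l^2\Lambda^{-l}\lesssim(k+1)R_j^2\Lambda^{-j}\Lambda^{k(2/\nu-1)}.$$
For $a=\mathbf 1_{P_j}$ we have $D_p(a)\lesssim\Lambda^jR_j^{-p}$, whereas
$$J(a)\ge\Lambda^{n(1-p/2)}c_{\alpha\beta}^{p/2}\gtrsim\Lambda^jR_j^{-p}\,\Lambda^{k(1-p/\nu)}(k+1)^{-p/2}.$$
Since $p<\nu$, (4.6) bounds $k$.

**(UE) implies (Esc) when $\nu=2$.** Let $f\in\mathcal F$ be supported in $B(o,R)$, $R\ge1$, and let $t=(C_1R)^2$. By (UE), (D) and (RD$_\nu$), for $C_1$ large,
$$(e^{-t\Delta}f,f)\le C\frac{V(o,R)}{V(o,C_1R)}\|f\|_2^2\le\tfrac12\|f\|_2^2.$$
Also $(f-e^{-t\Delta}f,f)\le t\,\mathcal E(f)$. Hence $\|f\|_2^2\lesssim R^2\mathcal E(f)$.

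Apply this to $f=Ta$ with $a=(\ell-j)\mathbf 1_{P_j}$ and $R\simeq R_n$. The function $a$ changes by at most $1$ along each edge. So (5.1) gives
$$k^2\Lambda^n\le\|f\|_2^2\lesssim R_n^2\sum_{l=j}^n\Lambda^lR_l^{-2}\lesssim(k+1)\Lambda^n.$$
Again $k$ is bounded. ∎

## 6. Proof of Theorem 4

Condition (V) follows from (i), because $\{x\in E_i:V_i(r(x))\le m\}$ has measure at most $m$, and $V(x,\rho(x))$ is bounded below on bounded sets. So Theorem 4.1 applies.

**Step 1: reduction to a star.** Let $Y$ consist of $N$ rays $\{(i,k):k\ge0\}$, with the points $(i,0)$ identified to a root $0$. Define $\pi:\Gamma\to Y$ as follows. If $x_\alpha\in E_i$ and $2^kR_0\le r(x_\alpha)<2^{k+1}R_0$ with $k\ge1$, put $\pi\alpha=(i,k)$. Otherwise put $\pi\alpha=0$. The map $\pi$ is onto and sends neighbours to equal or adjacent vertices.

A curve of length $\lesssim R$ on which $1+r\simeq R$ yields a path of bounded length in $\Gamma$. Apply this to the curves in (ii) and to pieces of minimizing geodesics from $o$. We find that vertices in equal or adjacent fibres of $\pi$ are at bounded distance in $\Gamma$.

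Thus the fibres have bounded cardinality. On the fibre of $(i,k)$ we have $\rho_\alpha\simeq2^k$ and $v_\alpha\simeq V_{i,k}\simeq V_{i,k+1}$. By (4.4), boundedly many $V_{i,k}$ lie in any interval $[m,2m]$. It follows that
$$h_i(2m)\simeq h_i(m),\qquad h_i(V_{i,k})\simeq\sum_{l<k}4^l/V_{i,l}\quad(k\ge1).\tag{6.1}$$

For $b:Y\to\mathbb R$ put
$$D_s^Y(b)=\sum_i\sum_{k\ge0}V_{i,k}2^{-ks}|b_{i,k+1}-b_{i,k}|^s.$$
Let $\zeta:Y\to\Gamma$ be any right inverse of $\pi$. Summing along the paths of bounded length just found gives, uniformly in $\zeta$ and for $s\in\{p,2\}$,
$$D_s(b\circ\pi)\lesssim D_s^Y(b),\qquad D_s^Y(a\circ\zeta)+\sum_\alpha\frac{v_\alpha}{\rho_\alpha^s}|a_\alpha-a_{\zeta\pi\alpha}|^s\lesssim D_s(a).\tag{6.2}$$
By (4.5) and (6.2), condition (4.6) is equivalent to
$$J(b\circ\pi)\lesssim D_p^Y(b)\quad\text{for all finitely supported }b.\tag{6.3}$$

**Step 2: the terms of $J(b\circ\pi)$.** Let $\alpha,\beta\in I_n$. If their projections lie on one ray, the root included, they are at bounded distance in $Y$. By (4.3), all such pairs together contribute $\lesssim D_p^Y(b)$.

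Otherwise $\pi\alpha=(i,k)$ and $\pi\beta=(j,l)$, with $i\ne j$ and $k,l\ge1$. Use (6.2) with $s=2$ and a map $\zeta$ whose range contains $\alpha$ and $\beta$. It shows that $c_{\alpha\beta}$ is comparable to the conductance between $\pi\alpha$ and $\pi\beta$ in $Y$. Resistances add along a path in a tree, so (6.1) gives
$$1/c_{\alpha\beta}\simeq h_i(\Lambda^n)+h_j(\Lambda^n).\tag{6.4}$$
The weight of this pair in $J$ is therefore $\lesssim\min(W_{i,k},W_{j,l})$. For every constant $z$ we obtain
$$J(b\circ\pi)\lesssim D_p^Y(b)+\sum_i\sum_{k\ge1}W_{i,k}|b_{i,k}-z|^p.\tag{6.5}$$

**Step 3: reduction to one ray.** We claim that (6.3) holds if and only if, for each $i$,
$$\sum_{k\ge1}W_{i,k}|u_k|^p\lesssim\sum_{k\ge0}\sigma_{i,k}^{1-p}|u_{k+1}-u_k|^p\tag{6.6}$$
for all finitely supported sequences with $u_0=0$. Note that $\sigma_{i,k}^{1-p}=V_{i,k}2^{-kp}$.

Assume (6.3). Let $b$ equal $u$ on ray $i$ and $0$ elsewhere. Levels tend to infinity in each end and change by at most $1$ along edges. So every large level contains a vertex above each ray. By (6.4), the terms on the left of (6.6) with $k$ large sum to $\lesssim J(b\circ\pi)$. The finitely many other terms are $\lesssim D_p^Y(b)$, because $u_0=0$. This gives (6.6).

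Conversely, assume (6.6) for all $i$, and let $b$ be finitely supported. There are two cases.

*Case 1: $\sum_k\sigma_{i,k}<\infty$ for some $i$.* Hölder's inequality gives $|b_0|^p\lesssim D_p^Y(b)$. Apply (6.6) on each ray to $b$ with its value at the root replaced by $0$. Then (6.5) with $z=0$ gives (6.3).

*Case 2: all these series diverge.* Put
$$\eta^t_{i,k}=\Big(1-t^{-1}\sum_{l<k}\sigma_{i,l}\Big)_+.$$
This function is finitely supported, equals $1$ at the root, and tends to $1$ pointwise as $t\to\infty$. Its increments on ray $i$ are at most $\sigma_{i,k}/t$ in absolute value, and these absolute values sum to $1$. So $D_p^Y(\eta^t)\le Nt^{1-p}$. Apply (6.6) to $b-b_0\eta^t$ and use Fatou's lemma. Then (6.5) with $z=b_0$ gives (6.3).

**Step 4: (6.6) is equivalent to (1.1).** We use Maz'ya's truncation argument [Ma] and drop the index $i$. Let $F\subset\{1,2,\dots\}$ be finite, with minimum $k_1$ and maximum $k_2$. By Hölder's inequality and its equality case, the infimum of the right side of (6.6) over admissible $u$ equal to $1$ on $F$ is
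$$\operatorname{cap}F=\Big(\sum_{k<k_1}\sigma_k\Big)^{1-p}+\Big(\sum_{k\ge k_2}\sigma_k\Big)^{1-p}.$$
So (1.1) says exactly that $\sum_FW_k\lesssim\operatorname{cap}F$ for all finite $F$. This is clearly necessary for (6.6).

For sufficiency, put $F_j=\{|u|\ge2^{j+1}\}$ and $u^j=\min((|u|-2^j)_+,2^j)$. Then $2^{-j}u^j=1$ on $F_j$, so
$$\sum_kW_k|u_k|^p\lesssim\sum_{j\in\mathbb Z}2^{jp}\operatorname{cap}F_j\le\sum_k\sigma_k^{1-p}\sum_j|u^j_{k+1}-u^j_k|^p\le\sum_k\sigma_k^{1-p}|u_{k+1}-u_k|^p.$$

**Step 5: power growth.** Since $h_i(V_{i,k})\ge4^k/V_{i,k}$, we always have $W_{i,k}\le\sigma_{i,k}^{1-p}$. If $V_i(R)\simeq R^{n_i}$, then $\sigma_{i,k}\simeq2^{k(p-n_i)/(p-1)}$. For $p\ne n_i$, summing geometric series gives (1.1). One uses the first entry of the minimum if $p>n_i$, and the second if $p<n_i$.

Let $p=n_i$. Then $\sigma_{i,k}\simeq1$ and $h_i(m)\simeq m^{2/p-1}$ for $m\ge1$. Condition (1.1) becomes
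$$\sup_{k_1}\ k_1^{p-1}\sum_{k\ge k_1}W_{i,k}<\infty.$$
If $n_j\ge p$ for some $j\ne i$, then $h_j\lesssim h_i$. So $W_{i,k}\simeq1$ and the condition fails. If $n_j<p$ for all $j\ne i$, then $W_{i,k}\simeq\max_{j\ne i}V_{i,k}^{1-p/n_j}$ decays geometrically and the condition holds. ∎

## 7. Proof of Theorem 5

Let $\kappa:\mathbb R\to[0,2-\nu]$ be smooth with bounded derivative, and put
$$\Psi(u)=\exp\Big(-\int_0^{\log u}\kappa\Big),\qquad u\ge1.$$
Equip $M=\mathbb R\times S^1\times S^1$ with the complete metric
$$dt^2+u^2d\theta^2+\Psi(u)^2d\omega^2,\qquad u=\sqrt{1+t^2}.$$
Take $o\in\{t=0\}$, so that $|t|\le r\le|t|+C$.

**The hypotheses.** Both warping functions $\phi$ satisfy $\phi'/\phi=O(u^{-1})$ and $\phi''/\phi=O(u^{-2})$. So the sectional curvatures are $O((1+r)^{-2})$. This gives (P$_q^E$) for all $q\ge1$ (see [Bu] and [DR, §1.2]).

We claim that
$$V(x,s)\simeq s^2\min\{s,\Psi(u(x)+s)\}.\tag{7.1}$$
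For $s\le u(x)/2$, the metric on the slab $|t-t(x)|\le s$ is uniformly comparable to the flat product with coefficients frozen at $x$. This gives (7.1). For $s>u(x)/2$, the upper bound follows by integrating the volume density $u\Psi(u)$, which increases with $u$, over $|t|\le3s$. For the lower bound, move $x$ outward by $s/2$ along its $t$-line, and apply the first case to the ball of radius $s/4$ there.

The function $\Psi$ is nonincreasing and $u^{2-\nu}\Psi(u)$ is nondecreasing. So (7.1) gives (D) and (RD$_\nu$).

The $t$-lines are minimizing geodesics. Starting from $x$, follow its $t$-line outward until $|t|=r(x)$. This path has length at most $r(x)$, and along it
$$2r(x)\ge r\ge\max(|t|,\,r(x)-|t|)\ge r(x)/2.$$
It continues as a ray outside $B(o,r(x))$. This proves (RCE).

By Carron's theorem [C, Theorem 2.4], quadratic Ricci decay, (RCE) and the volume comparison $V(o,r(x))\lesssim V(x,r(x)/2)$ imply (UE). The volume comparison follows from (D).

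Finally, $M$ has two regular ends, with $V_{1,k}=V_{2,k}=:V_k\simeq4^k\Psi(2^k)$.

**Choice of $\kappa$.** On $[0,\infty)$, let $\kappa$ alternate between the values $0$ and $2-\nu$ on successive long intervals, with transitions of length one. Choose the lengths inductively as follows.

- Where $\kappa=0$, $\Psi$ is a positive constant. Make the interval long enough to contain a point $k\log2$ with $\Psi(2^k)\ge1/k$.
- Where $\kappa=2-\nu$, the quantity $2^{k\nu}/(4^k\Psi(2^k))$ is a positive constant. Make the interval long enough that the $1/(\nu-1)$-th powers of these quantities sum to at least $1$ over it.

**Failure for $\nu\le p<2$.** The second choice gives $\sum_k\sigma_{i,k}=\infty$ when $p=\nu$. We have
$$\sigma_{i,k}=2^k(2^k/V_k)^{1/(p-1)},$$
and $2^k/V_k\le1$ for large $k$. So the series also diverges for $p>\nu$. Taking $k_1=1$ in (1.1), we see that (RR$_p$) would force $\sum_kW_{i,k}<\infty$.

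By the first choice, $\Psi(2^k)\ge1/k$ for infinitely many $k$. For these $k$, (6.1) gives $h_1(V_k)=h_2(V_k)\lesssim k^2$. Hence
$$W_{i,k}\gtrsim(4^k/k)^{1-p/2}k^{-p},$$
which is unbounded. So (RR$_p$) fails.

The inequality holds for $1<p<\nu$ by Theorem 3, and for exponents in $[2,\infty)$ by [CJLL] and duality. ∎

## References

[AC] P. Auscher, T. Coulhon, *Riesz transform on manifolds and Poincaré inequalities*, Ann. Sc. Norm. Super. Pisa (5) 4 (2005), 531–555.

[BB] A. Björn, J. Björn, *Local and semilocal Poincaré inequalities on metric spaces*, J. Math. Pures Appl. 119 (2018); arXiv:1703.00752.

[BS] H. Brezis, W. Strauss, *Semi-linear second-order elliptic equations in $L^1$*, J. Math. Soc. Japan 25 (1973), 565–590.

[Bu] P. Buser, *A note on the isoperimetric constant*, Ann. Sci. Éc. Norm. Supér. (4) 15 (1982), 213–230.

[C] G. Carron, *Riesz transform on manifolds with quadratic curvature decay*, Rev. Mat. Iberoam. 33 (2017), 749–788.

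[CJLL] R. Chen, R. Jiang, B. Li, H.-Q. Li, *The Coulhon–Duong conjecture for the Riesz transform on complete Riemannian manifolds*, arXiv:2609.23503.

[DR] B. Devyver, E. Russ, *Reverse inequality for the Riesz transforms on Riemannian manifolds*, arXiv:2209.05083, revised version of 2026.

[Ha] P. Hajłasz, *Sobolev spaces on an arbitrary metric space*, Potential Anal. 5 (1996), 403–415.

[H1] D. He, *Reverse Riesz inequality on manifolds with ends*, arXiv:2411.17107.

[H2] D. He, *On the Riesz transform and its reverse inequality on manifolds with quadratically decaying curvature*, arXiv:2503.14864.

[H3] D. He, *Stability of the Riesz-type inequalities under gluing*, arXiv:2609.21399.

[H4] D. He, *Riesz transform on complete Riemannian manifolds via harmonic annihilation*, arXiv:2612.03371.

[Ma] V. Maz'ya, *Sobolev Spaces*, 2nd ed., Springer, 2011.

[OSS] Y. Ouyang, D. Spector, C. B. Stockdale, *A dimension-free weak-type (1,1) bound for the vector Riesz transform on $\mathbb R^n$*, arXiv:2608.18068.
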